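\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ga}{\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{\bf An elementary proof of the linear stability of the $(1+n)$-gon
elliptic relative equilibrium with a large central mass}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hu, Long and Ou proved that for $n\ge 8$ and each eccentricity $e\in[0,1)$, a
sufficiently heavy central body makes the $(1+n)$-gon elliptic relative equilibrium
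linearly stable. We give a short proof of their theorem, normal forms included,
which uses no index theory. We show that the quadratic form $\omega(\xi,M\xi)$ of
the monodromy matrix $M$ is negative definite. A parity argument reduces this to
three linear inequalities that do not involve $e$. The same proof covers the case
$n=7$, which is due to Ou and Sun.
\end{abstract}

\bigskip
\noindent{\bf AMS Subject Classification:} 37J25, 70F10, 70F15

\bigskip
\noindent{\bf Key Words:} linear stability, elliptic relative equilibrium,
Maxwell ring, monodromy matrix

\section{Introduction}

Consider bodies of masses $m_0,\dots,m_n$ at points $q_0,\dots,q_n$ of the plane
$\C$, moving according to
\begin{equation}\label{newton}
\frac{d^2q_j}{dt^2}=F_j(q):=-\sum_{h\ne j}m_h\frac{q_j-q_h}{|q_j-q_h|^3}.
\end{equation}
A configuration $a$ is central if $F(a)=-\lambda a$ for some $\lambda>0$. In that
case $\rho(t)a$ solves \eqref{newton} whenever $\rho(t)\in\C$ solves the Kepler
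equation $d^2\rho/dt^2=-\lambda\rho/|\rho|^3$. When $\rho$ describes an ellipse, of
eccentricity $e\in[0,1)$, this solution is an elliptic relative equilibrium (ERE).
Meyer and Schmidt \cite{MS} split its linearization into a translation part, a
Kepler part and an essential part. The ERE is linearly stable if the monodromy
matrix of the essential part is semisimple and has its spectrum on the unit circle.

We use the symplectic form $\omega(\xi,\eta)=\ip{J\xi}{\eta}$ and the rotations
$\cR(\alpha)$, where
\[
J=\begin{pmatrix}0&-I\\ I&0\end{pmatrix},\qquad
\cR(\alpha)=\begin{pmatrix}\cos\alpha&-\sin\alpha\\ \sin\alpha&\cos\alpha\end{pmatrix}.
\]
The symbols $\diamond$ and $\approx$ stand for the symplectic direct sum and for
conjugacy in the real symplectic group.

The $(1+n)$-gon has a mass $m_0=m$ at $a_0=0$ and unit masses at
$a_j=\exp(2\pi ij/n)$, $1\le j\le n$. Its study goes back to Maxwell \cite{Max}. For
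$e=0$, Moeckel \cite{Moe1} showed that a large central mass gives stability exactly
when $n\ge7$, and Roberts \cite{Rob} located the threshold. For arbitrary $e$,
stability for large $m$ was proved by Hu, Long and Ou \cite{HLO} when $n\ge8$, and
afterwards by Ou and Sun \cite{OS} when $n=7$ (we quote the latter result from
\cite{HOS,HW2}). Hu, Ou and Sun \cite{HOS} obtained explicit stable regions for
$n\ge9$ from a trace formula. Recently Hu and Wu \cite{HW2} went much further, and
identified the Fourier mode that fixes the exact mass threshold for $n\ge8$.

By the symmetry of the polygon, the fundamental solution of the essential part, as a
function of the true anomaly, has the form
\[
\ga=\ga_1\diamond\cdots\diamond\ga_{[n/2]}.
\]
The blocks are described in Section 2. Our purpose is to give a simple proof of the
following theorem. It is \cite[Theorem 1.1]{HLO}, with $n\ge7$ in place of $n\ge8$
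in the last part.

\begin{thm}\label{main}
Let $n\ge4$ and $e\in[0,1)$. For all sufficiently large $m$ the following hold,
with angles $\alpha_j\in(\pi,2\pi)$ depending on $n,l,m$ and $e$.

i)\ \ If $2\le l<n/2$, then
$\ga_l(2\pi)\approx\cR(\alpha_1)\diamond\cR(\alpha_2)\diamond\cR(\alpha_3)\diamond\cR(\alpha_4)$.

ii)\ \ If $n$ is even and $l=n/2$, then
$\ga_l(2\pi)\approx\cR(\alpha_1)\diamond\cR(\alpha_2)$.

iii)\ \ If $n\ge7$, then
$\ga_1(2\pi)\approx\cR(\alpha_1)\diamond\cR(\alpha_2)\diamond\cR(\alpha_3)\diamond\cR(\alpha_4)$.

\noindent In particular all these blocks are linearly stable, and for $n\ge7$ so is
the $(1+n)$-gon ERE.
\end{thm}

\begin{rem}
As in \cite{HLO}, the lower bound on $m$ depends on $n$ and $e$ and is not made
explicit. By Moeckel's result for $e=0$, the condition $n\ge7$ cannot be weakened.
\end{rem}

The proofs in \cite{HLO}, \cite{HOS} and \cite[Section 2]{HW2} deduce stability
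from the indices of differential operators under periodic and nonperiodic boundary
conditions. We work instead with one finite-dimensional quadratic form,
$\omega(\xi,M\xi)$ for $M=\ga_l(2\pi)$. If it is negative definite, then $M$ has
the stated normal form. At $m=\infty$ every block is a linearized Kepler problem,
and the form is negative semidefinite and vanishes only on the periodic solutions.
Hence it suffices to find the sign of its first variation on these solutions. They
are explicit, and the shift $\theta\mapsto\theta+\pi$ removes $e$ from the sign
conditions. No Morse or Maslov-type index, operator comparison or table of values
is needed. The only numerical input consists of the three numbers
$\sin\frac{\pi}{7}$, $\sin\frac{2\pi}{7}$, $\sin\frac{3\pi}{7}$.

Expansion about the Kepler limit is the method of Moeckel \cite{Moe2} for $e=0$.
The step of \cite{HLO} closest to our argument is Lemma 4.4 there, which handles
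$n=8$ by differentiating the zero eigenvalues of the periodic Kepler operator.
Other borrowed ingredients are credited where they occur. Apart from the
Meyer--Schmidt equation \eqref{ode}, which defines the problem, everything we use
is proved below.

In Section 2 we compute the blocks. Section 3 contains the stability criterion. In
Section 4 we check its hypotheses and prove Theorem \ref{main}.

\section{The Reduction to Fourier Blocks}

Give $\C^{n+1}$ the Hermitian product $\sum m_ju_j\bar v_j$, and let
$\ip{\cdot}{\cdot}$ be its real part. The real-linear map $\cH=DF(a)$ is symmetric
for $\ip{\cdot}{\cdot}$, being a Hessian. Differentiating \eqref{newton} gives
\begin{equation}\label{hess}
(\cH u)_j=\sum_{h\ne j}\frac{m_h}{2|a_j-a_h|^3}
\Big(u_j-u_h+3\,\frac{a_j-a_h}{\bar a_j-\bar a_h}\,(\bar u_j-\bar u_h)\Big).
\end{equation}
From now on a dot is the derivative with respect to the true anomaly $\theta$, and
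\[
p=1+e\cos\theta,\qquad\text{so that}\qquad \ddot p+p=1.
\]
Write a variation of the ERE as $\rho y$. By \cite{MS}, the linearized equation is
\begin{equation}\label{ode}
\ddot y+2i\dot y=p^{-1}Ry
\end{equation}
with $R=I+\lambda^{-1}\cH$. Its essential part is the restriction to the Hermitian
orthogonal complement of $(1,\dots,1)$ and $a$. In the variable
$\xi=(Y,y)$, where $Y=\dot y+iy$, equation \eqref{ode} reads
\begin{equation}\label{ham}
\dot\xi=JB_R\,\xi,\qquad
B_R=\begin{pmatrix}I&-iI\\ iI&I-p^{-1}R\end{pmatrix},
\end{equation}
and $\omega(\xi_1,\xi_2)=\ip{Y_1}{y_2}-\ip{y_1}{Y_2}$. For any symmetric $R$, we
denote the fundamental solution of \eqref{ham} by $\ga_R$, and put
$M_R=\ga_R(2\pi)$.

Next we recall the Fourier decomposition of \cite{Max,Moe1,Rob}, in complex
notation as in \cite[Section 7]{HW1}. For $k\in\Z/n\Z$ let
\[
\phi_k=\frac1{\sqrt n}\,(0,a_1^{k+1},\dots,a_n^{k+1})\quad(k\ne-1),\qquad
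\phi_{-1}=\sqrt{\frac{m}{n(m+n)}}\,\Big(-\frac nm,1,\dots,1\Big).
\]
These vectors are a unitary basis of $\{u:\sum m_ju_j=0\}$, and $\phi_0=a/\sqrt n$.
The essential space is therefore the orthogonal sum of the spaces
\[
W_l=\C\phi_l+\C\phi_{-l},\qquad 1\le l\le[n/2].
\]
They have complex dimension two, except that $W_{n/2}$ has dimension one. On $W_l$
we define an antilinear isometric involution $*$ and a symmetric operator $K$ by
\[
(c\phi_{\pm l})^*=\bar c\,\phi_{\mp l},\qquad Ky=\tfrac32(y+y^*).
\]
We use the coordinates given by $\phi_{\pm l}$, so that the inner product, $*$ and
$K$ do not depend on $m$. Finally, with $t_j=\pi j/n$, put
\begin{equation}\label{sk}
s_k=\sum_{j=1}^{n-1}\frac{1-a_j^k}{2|1-a_j|^3}
   =\frac18\sum_{j=1}^{n-1}\frac{\sin^2kt_j}{\sin^3t_j}.
\end{equation}
Then $s_k=s_{-k}=s_{n-k}$, and $F(a)=-\lambda a$ holds with $\lambda=m+2s_1$.

\begin{lem}\label{blocks}
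Each $W_l$ is invariant under $R=I+\lambda^{-1}\cH$. As $m\to\infty$, the
restriction $R_l$ satisfies
\begin{equation}\label{V}
R_l=K+\lambda^{-1}V+O(\lambda^{-2}),\qquad Vy=Dy-3\nu y^*,
\end{equation}
where $D$ is complex-linear, $D\phi_{\pm l}=\mu_\pm\phi_{\pm l}$, and
\begin{equation}\label{coef}
(\mu_+,\mu_-,\nu)=
\begin{cases}
(s_2-s_1,\ \frac n2-s_1,\ s_1-\frac n4),& l=1,\\[2pt]
(s_{l+1}-s_1,\ s_{l-1}-s_1,\ s_l),& 2\le l\le[n/2].
\end{cases}
\end{equation}
\end{lem}

\begin{proof}
Since $\sum m_j(\cH u)_j=0$, it is enough to find the components of $\cH u$ with
$j\ge1$. Let $u=c\,(0,a_1^{k+1},\dots,a_n^{k+1})$. In \eqref{hess}, the central
body and the vertex $a_ja_h$, $1\le h\le n-1$, contribute respectively
\[
\frac m2\big(c\,a_j^{1+k}+3\bar c\,a_j^{1-k}\big)\qquad\text{and}\qquad
\frac{(1-a_h^{k+1})\,c\,a_j^{1+k}+3(a_h^{-k}-a_h)\,\bar c\,a_j^{1-k}}{2|1-a_h|^3}.
\]
For $u=c\,(-\frac nm,1,\dots,1)$ only the central body contributes, and
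$(\cH u)_j=\frac{m+n}2(c+3\bar c\,a_j^2)$. Summing and normalizing, we get
\begin{align*}
\cH(c\phi_k)&=(\tfrac m2+s_{k+1})\,c\phi_k+3(\tfrac m2+s_1-s_k)\,\bar c\phi_{-k}
   \qquad(k\ne\pm1),\\
\cH(c\phi_1)&=(\tfrac m2+s_2)\,c\phi_1+\tfrac32\sqrt{m(m+n)}\;\bar c\phi_{-1},\\
\cH(c\phi_{-1})&=\tfrac{m+n}2\,c\phi_{-1}+\tfrac32\sqrt{m(m+n)}\;\bar c\phi_1.
\end{align*}
Now substitute $\sqrt{m(m+n)}=m+\frac n2+O(m^{-1})$ and $m=\lambda-2s_1$.
\end{proof}

The blocks in Theorem \ref{main} are $\ga_l=\ga_{R_l}$. In \cite[Section 2]{HLO}
the same spaces $W_l$ are written in other unitary bases, which changes $\ga_l$
only by a symplectic conjugation.

\section{The Stability Criterion near the Kepler Limit}

In this section $e\in[0,1)$ and $W=W_l$ are fixed, and $d=\dim_\C W$. For a
symmetric operator $R$ on $W$ we study the quadratic form
\[
\cQ_R(\xi)=\omega(\xi,M_R\,\xi)
\]
on the phase space $W\times W$, which has real dimension $4d$.

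\subsection{Definiteness and the normal form}

The first lemma belongs to Krein's theory. The inverses of the matrices in its
conclusion are called positively elliptic in \cite{ABP}.

\begin{lem}\label{normal}
Let $M$ be a real symplectic $2N\times2N$ matrix with $\omega(\xi,M\xi)<0$ for all
$\xi\ne0$. Then $M\approx\cR(\alpha_1)\diamond\cdots\diamond\cR(\alpha_N)$ with all
$\alpha_j\in(\pi,2\pi)$.
\end{lem}

\begin{proof}
The hypothesis excludes real eigenvectors. A complex eigenvector therefore gives
an invariant real plane, with a basis $\xi_1,\xi_2$ in which $M$ acts as
$r\cR(\alpha)$, $r>0$. We have
\[
r\sin\alpha\;\omega(\xi_1,\xi_2)=\omega(\xi_1,M\xi_1)<0 .
\]
Thus the plane is symplectic, and $r=1$ because $M$ preserves $\omega$. After
exchanging $\xi_1$ and $\xi_2$ if necessary and rescaling both by the same factor,
we may assume $\omega(\xi_1,\xi_2)=1$. Then $\sin\alpha<0$. The symplectic
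complement of the plane is invariant, and we conclude by induction.
\end{proof}

\subsection{The Kepler limit}

Let $L=\{y\in W:y^*=y\}$. This real space has dimension $d$, and $W=L\oplus iL$ is
an orthogonal sum for $\ip{\cdot}{\cdot}$. For $R=K$ and $y=x+iz$ with $x,z\in L$,
equation \eqref{ode} becomes
\begin{equation}\label{kepler}
\ddot x-2\dot z=3x/p,\qquad \ddot z+2\dot x=0 .
\end{equation}
This is the linearized Kepler problem. Its solutions are classical; see for
example \cite{YA} or \cite[Section 3]{HOS}. The sign in the next lemma expresses
the fact that a larger Kepler ellipse has a longer period.

\begin{lem}\label{kep}
The $2\pi$-periodic solutions of \eqref{kepler} are
\begin{equation}\label{per}
y=p\,(f+2i\dot f)+i\zeta,\qquad f=f_1\cos\theta+f_2\sin\theta,\qquad
\zeta=f_0-(e\cos\theta)\dot f,
\end{equation}
with $f_0,f_1,f_2\in L$. Moreover $\cQ_K(\xi)\le0$ for all $\xi$, with equality
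only if $M_K\xi=\xi$.
\end{lem}

\begin{proof}
In \eqref{per} we have $x=pf$ and $z=(1+p)\dot f+f_0$. Using $\ddot f=-f$ and
$\ddot p=1-p$, we find
\[
\dot z=\dot p\dot f-(1+p)f,\qquad \ddot z=-2(p\dot f+\dot pf),\qquad
\ddot x=2\dot p\dot f+(1-2p)f,
\]
so \eqref{kepler} holds. For $b\in L$, the choice $f=eb\sin\theta$, $f_0=b$ gives
the periodic solution $y_b=p\,(ip-\dot p)\,b$.

Let $\tau(\theta)=\int_0^\theta p^{-2}$ and $\cL y=\ddot y+2i\dot y-p^{-1}Ky$. Then
$\cL b=-3b/p$, and
\[
\cL(\tau y_b)=\ddot\tau y_b+2\dot\tau(\dot y_b+iy_b)
=\frac2p\Big(\frac{d}{d\theta}+i\Big)\frac{y_b}{p}
=-\frac2p(\ddot p+p)\,b=-\frac{2b}p .
\]
Hence $\hat y_b=2b-3\tau y_b$ is also a solution. With $T=\tau(2\pi)>0$, it
satisfies $\hat y_b(\theta+2\pi)=\hat y_b(\theta)-3Ty_b(\theta)$, so it is not
periodic unless $b=0$. The solutions \eqref{per} form a space of dimension $3d$,
and the $\hat y_b$ form a complement of dimension $d$. This proves the first
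assertion.

The initial values $(Y,y)$ of $y_b$ and $\hat y_b$ are
\[
\xi_b=\big(-(1+e)b,\ i(1+e)^2b\big),\qquad \hat\xi_b=(-ib,\ 2b),
\]
and $M_K\hat\xi_b=\hat\xi_b-3T\xi_b$. Any $\xi$ can be written as $\eta+\hat\xi_b$
with $M_K\eta=\eta$. Since $M_K$ is symplectic,
$\omega(\eta,M_K\hat\xi_b)=\omega(\eta,\hat\xi_b)$, so the mixed terms in
$\cQ_K(\xi)$ cancel. Therefore
\[
\cQ_K(\xi)=-3T\,\omega(\hat\xi_b,\xi_b)=-3T(1-e^2)|b|^2 .\qedhere
\]
\end{proof}

\subsection{The first variation}

\begin{thm}\label{criterion}
Let $R(\eps)=K+\eps V+O(\eps^2)$ be symmetric operators on $W$, with $V$ of the
form given in \eqref{V}. Suppose that
\begin{equation}\label{cond}
\mu_++\mu_-+6\nu>0,\qquad 9\mu_++\mu_-+18\nu>0,\qquad \mu_++9\mu_-+18\nu>0 .
\end{equation}
Then $\cQ_{R(\eps)}$ is negative definite for all sufficiently small $\eps>0$.
\end{thm}

\begin{proof}
Since $M_R$ depends smoothly on $R$, there is a quadratic form $\cQ'$ such that
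\begin{equation}\label{expand}
\cQ_{R(\eps)}=\cQ_K+\eps\cQ'+O(\eps^2).
\end{equation}
We first show that $\cQ'(\xi)<0$ when $M_K\xi=\xi\ne0$. Let $y$ and $y_\eps$ be the
solutions with initial value $\xi$ for $K$ and for $R=R(\eps)$. By \eqref{ham},
\[
\frac{d}{d\theta}\,\omega(\ga_K\xi,\ga_R\xi)
=\ip{(B_R-B_K)\ga_K\xi}{\ga_R\xi}=-p^{-1}\ip{(R-K)y}{y_\eps}.
\]
The integral of the left side over $[0,2\pi]$ is $\cQ_R(\xi)$. Dividing by $\eps$
and letting $\eps\to0$, we obtain
\[
-\cQ'(\xi)=\int_0^{2\pi}p^{-1}\ip{Vy}{y}\,d\theta .
\]
By Lemma \ref{kep}, $y=pw+i\zeta$ with $w=f+2i\dot f$. The integrand is thus
\[
\ip{Vw}{w}+e\cos\theta\,\ip{Vw}{w}+2\ip{Vw}{i\zeta}+p^{-1}\ip{V(i\zeta)}{i\zeta}.
\]
Under $\theta\mapsto\theta+\pi$ the function $w$ changes sign and $\zeta$ is
unchanged. So the two middle terms integrate to zero, and
\begin{equation}\label{split}
-\cQ'(\xi)=\int_0^{2\pi}\ip{Vw}{w}\,d\theta
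+\int_0^{2\pi}p^{-1}\ip{V(i\zeta)}{i\zeta}\,d\theta .
\end{equation}

Let $\tilde D$ be $D$ with $\mu_+$ and $\mu_-$ exchanged, so that
$\ip{Du^*}{u^*}=\ip{\tilde Du}{u}$ and $D+\tilde D=(\mu_++\mu_-)I$. Since
$\zeta^*=\zeta$,
\[
\ip{V(i\zeta)}{i\zeta}=\ip{D\zeta}{\zeta}+3\nu|\zeta|^2
=\tfrac12(\mu_++\mu_-+6\nu)\,|\zeta|^2 .
\]
Next put $u=\frac12(f_1+if_2)$. Then
\[
w=3\exp(-i\theta)\,u-\exp(i\theta)\,u^*,\qquad
w^*=-\exp(-i\theta)\,u+3\exp(i\theta)\,u^*,
\]
and the orthogonality of the two exponentials gives
\[
\frac1{2\pi}\int_0^{2\pi}\ip{Vw}{w}\,d\theta=\ip{(9D+\tilde D+18\nu I)u}{u}.
\]
By \eqref{cond}, both terms of \eqref{split} are nonnegative. They both vanish only
if $u=0$ and $\zeta\equiv0$, that is, if $y\equiv0$. Hence $\cQ'(\xi)<0$.

Now suppose that the theorem fails. Then there are $\eps_j\downarrow0$ and unit
vectors $\xi_j\to\xi$ with $\cQ_{R(\eps_j)}(\xi_j)\ge0$. In the limit
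$\cQ_K(\xi)\ge0$, so $M_K\xi=\xi$ by Lemma \ref{kep}. On the other hand,
\eqref{expand} and $\cQ_K(\xi_j)\le0$ give $\cQ'(\xi_j)\ge-O(\eps_j)$. Thus
$\cQ'(\xi)\ge0$, a contradiction.
\end{proof}

\section{The Stability of the Blocks for Large Central Mass}

It remains to check \eqref{cond} for the coefficients \eqref{coef}.

\subsection{Two estimates for the sums $s_k$}

The first estimate is known; see \cite{Rob} and \cite[Lemma 2.1]{HW2}. We prove it
by taking differences in $k$, a device applied to these sums by
Garc\'ia-Azpeitia and Ize (cf.\ \cite{GI}).

\begin{lem}\label{mono}
We have $s_k\ge s_1>0$ for $1\le k\le n-1$.
\end{lem}

\begin{proof}
By \eqref{sk},
$g_k:=s_{k+1}-s_k=\frac18\sum_{j=1}^{n-1}\sin((2k+1)t_j)/\sin^2t_j$. Hence, for
$0\le k\le\frac{n-1}2$,
\[
g_{k+1}-2g_k+g_{k-1}=-\frac12\sum_{j=1}^{n-1}\sin((2k+1)t_j)
=-\frac12\cot\frac{(2k+1)\pi}{2n}\le0 .
\]
The piecewise linear interpolant of $(g_k)$ is therefore concave on
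$[0,\frac{n-1}2]$. It equals $s_1>0$ at the left end, and it vanishes at the right
end because $g_{n-1-k}=-g_k$. So it is nonnegative on this interval, and
$s_1\le s_2\le\dots\le s_{[n/2]}$. The other values of $k$ follow from
$s_{n-k}=s_k$.
\end{proof}

The induction step in the second estimate is the convexity argument of Bennett and
Jameson \cite{BJ}. It is applied to the cosecant sum in \cite[Lemma 2.1]{HW2}.

\begin{lem}\label{seven}
For $n\ge7$ we have $s_2+4s_1>n$ and $9s_2+8s_1>4n$.
\end{lem}

\begin{proof}
By \eqref{sk}, $s_1=\frac18\sum\csc t_j$ and $s_2=\frac12\sum(\csc t_j-\sin t_j)$.
So we must show that $G_n:=\sum_{j=1}^{n-1}G(\pi j/n)>n$ for each of the functions
\[
G=\csc-\tfrac12\sin\qquad\text{and}\qquad G=\tfrac{11}8\csc-\tfrac98\sin .
\]
For $n=7$, the bounds $\sin\frac\pi7<0.434$, $\sin\frac{2\pi}7<0.782$ and
$\sin\frac{3\pi}7<0.975$ give $\sum\csc t_j>9.21$ and $\sum\sin t_j<4.39$. Hence
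$G_7>7.01$ for the first function and $G_7>7.7$ for the second.

Both functions are convex on $(0,\pi)$, so
\[
G\Big(\frac{\pi j}n\Big)\le\frac{n-j}n\,G\Big(\frac{\pi j}{n+1}\Big)
+\frac jn\,G\Big(\frac{\pi(j+1)}{n+1}\Big),\qquad 1\le j\le n-1 .
\]
Summing over $j$ gives $G_n\le\frac{n-1}nG_{n+1}$. Thus $G_n>n$ implies
$G_{n+1}>\frac{n^2}{n-1}>n+1$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\begin{proof}
\textbf{1)}\ \ For $l=1$, the three quantities in \eqref{cond} are
\[
s_2+4s_1-n,\qquad 9s_2+8s_1-4n,\qquad s_2+8s_1 .
\]
The last is positive by \eqref{sk}, and the first two are positive for $n\ge7$ by
Lemma \ref{seven}.

\textbf{2)}\ \ For $2\le l\le[n/2]$ we have $1\le l\pm1\le n-1$. Lemma \ref{mono}
gives $\mu_\pm\ge0$ and $\nu>0$, so \eqref{cond} holds for every $n\ge4$.

In both cases Lemma \ref{blocks} allows us to apply Theorem \ref{criterion} with
$\eps=1/\lambda=1/(m+2s_1)$. Hence $\omega(\xi,\ga_l(2\pi)\xi)$ is negative definite
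for all large $m$, and one bound on $m$ serves for the finitely many blocks.
Lemma \ref{normal} now gives the normal forms, with $N=4$ if $l<n/2$ and $N=2$ if
$l=n/2$. A symplectic sum of rotations is semisimple and has its spectrum on the
unit circle, so the stability statements follow.
\end{proof}

\end{document}
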